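\documentclass{scrartcl}
\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,microtype}

\title{New bounds for the density of Romanoff numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}\noindent
Romanoff proved that the integers of the form $p+2^a$ have positive lower density. We show that their lower density exceeds $0.1156$ and that their upper density is less than $0.49$. The best published bounds were $0.10788$ and $0.490341\ldots$. For the upper bound, we supplement a partial covering with a sieve. This detects unrepresented integers even in residue classes where the mean number of representations exceeds $1$.
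\end{abstract}

\section{Introduction}
Call $n$ a \emph{Romanoff number} if it is the sum of a prime and a power of $2$. Let $\underline{d}$ and $\overline{d}$ be the lower and upper densities of these numbers. The even ones have density zero, so $\overline d\le 1/2$. The first inequality below is due to Romanoff \cite{romanoff}, and the last to Erd\H{o}s \cite{erdos50} and van der Corput \cite{vdc}.

\begin{theorem}
We have $0<\underline{d}\le\overline{d}<1/2$.
\end{theorem}

Computations of Romani \cite{romani} suggest a density near $0.434$, and it is a long-standing problem to narrow the proven range. Chen and Sun \cite{CS}, Habsieger and Roblot \cite{HRo}, and Pintz \cite{pintz} gave explicit lower bounds. The record, $\underline d\ge0.10788$, belongs to Elsholtz and Schlage-Puchta \cite{ES}. Johnston and Trudgian \cite{JT} recently tried to improve it with a new sieve bound of Lichtman \cite{lichtman}. They observed that this bound is not available in the arithmetic progressions needed in \cite{ES}, and without progressions they reached $0.10695$. We get around this obstacle.

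\begin{theorem}\label{thm:lower}
We have $\underline d>0.1156$.
\end{theorem}

In the other direction, Chen, Dai, and Li \cite{CDL}, refining \cite{HRo}, proved that $\overline d\le0.490341\ldots$. Unpublished computations of the same kind reach about $0.4902$.

\begin{theorem}\label{thm:upper}
We have $\overline d<0.48992$.
\end{theorem}

\begin{corollary}
For all large $N$, more than $23\%$ of the odd integers up to $N$ are Romanoff numbers, and more than $2\%$ are not.
\end{corollary}

These results do not determine the density, whose existence remains open.

The proof of Theorem \ref{thm:lower} rests on two known estimates for prime pairs. Put
\[
C_0=\prod_{p>2}\left(1-\frac1{(p-1)^2}\right)<0.660162,\qquad H(h)=\prod_{\substack{p\mid h\\ p>2}}\frac{p-1}{p-2}.
\]

\begin{lemma}[Upper bounds for prime pairs]\label{lem:pairs}
The following hold as $N\to\infty$, uniformly for even $h$ with $0<|h|<N$.
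\begin{enumerate}[\upshape (i)]
\item The number of pairs of primes $p,p'\le N$ with $p'-p=h$ is at most
\[(6.7814+o(1))\,C_0H(h)\frac{N}{(\log N)^2}.\]
\item Fix an odd modulus $\ell$ and an integer $k$ coprime to it. The number of these pairs with $p\equiv k\pmod\ell$ is at most
\[(8+o(1))\,\frac{C_0H(\ell h)}{\phi(\ell)}\frac{N}{(\log N)^2}.\]
\end{enumerate}
\end{lemma}

\noindent Part (i) is Lichtman's bound \cite[Theorem 1.2]{lichtman}, in the form for differences given in \cite[Proposition 2]{JT}. Both sources are preprints, and Theorem \ref{thm:upper} does not depend on them. Part (ii) is classical; see \cite[Theorem 3.12]{HR74} and \cite[\S4.2]{JT}.

We use the two parts together. As in \cite{ES}, we give different weights to different residue classes. However, we split the weight into a constant, handled by (i), and a nonnegative excess on the classes with few representations. Only the excess incurs the weaker constant in (ii).

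Earlier upper bounds for $\overline d$ use a partial covering to produce classes in which the mean number $\lambda$ of representations is less than $1$. A proportion at least $1-\lambda$ of such a class is unrepresented. For Theorem \ref{thm:upper} we sieve the exponents that the covering leaves over, and obtain a positive proportion whenever $\lambda<\sqrt5/2$. The correlation that we exploit, between primes and truncated Ramanujan expansions, goes back to Bombieri and Davenport \cite{BD}. Divisor sums that make many shifts composite at once appear in \cite{openai}, and Radomskii \cite{radomskii} used them to find gaps between Romanoff numbers. To control the local factors we use a device of Hopper and Pollack \cite{HP}, which combines the Cauchy--Schwarz inequality with Erd\H{o}s's strengthening of Romanoff's convergence theorem.

\subsection*{Notation}
Throughout, $p$ is a prime and $\omega(d)$ is the number of primes dividing $d$. For odd $d$, let $e(d)$ be the order of $2$ modulo $d$. For odd squarefree $d$, put $f(d)=\prod_{p\mid d}(p-2)^{-1}$, and put $f(d)=0$ otherwise. Thus $H(h)=\sum_{d\mid h}f(d)$. We use the numerical bound
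\begin{equation}\label{eq:R0}
R_0:=\sum_{d\text{ odd}}\frac{f(d)}{e(d)}<1.93656
\end{equation}
(see \cite[p.~55]{PT} and \cite[\S3.1]{JT}), and the theorem of Erd\H{o}s \cite[Lemma 2]{erdos51} that
\begin{equation}\label{eq:erdos}
\sum_{d\text{ odd}}\frac{A^{\omega(d)}}{d\,e(d)}<\infty\qquad\text{for every }A\ge1.
\end{equation}

All limits are taken as $N\to\infty$. Put $L=\lfloor\log(N/\log N)/\log2\rfloor$. The exponents $a,a',a''$ run over $1,\dots,L$, and $n$ runs over the \textbf{odd} positive integers up to $N$. Let
\[r(n)=\#\{a: n-2^a\text{ is prime}\}.\]
The $O(\log\log N)$ omitted exponents account for $o(N)$ integers. Hence the number of Romanoff numbers up to $N$ is $\#\{n:r(n)>0\}+o(N)$.

\section{Proof of Theorem \ref{thm:lower}}

\subsection{Sorting the residue classes}\label{sec:sort}
Take $\ell=3\cdot5\cdot7\cdot13=1365$, so that $e(\ell)=12$ and $\phi(\ell)=576$. For $b\bmod\ell$ and $c\mid12$, define
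\[
S_b=\{x\in\Z/12\Z:\gcd(b-2^x,\ell)=1\},\qquad
P_c(b)=\#\{(x,y)\in S_b^2: c\mid x-y\}.
\]
In particular, $P_{12}(b)=\#S_b$. Let $T_c(s)$ be the sum of $P_c(b)$ over those $b$ with $\#S_b=s$, and let $T_c$ be the sum over all $b$.

\begin{lemma}\label{lem:table}
These sums have the following values.
\[
\begin{array}{c|rrrrrr}
c&1&2&3&4&6&12\\\hline
T_c(1)&24&24&24&24&24&24\\
T_c(2)&720&720&360&720&360&360\\
T_c(3)&2088&2088&840&1800&840&696\\
T_c(4)&2592&2592&1296&1296&1296&648\\
T_c(5)&5400&4632&2232&2520&1848&1080\\\hline
T_c&42816&30144&16416&17472&11664&6912
\end{array}
\]
\end{lemma}

\begin{proof}
The conditions modulo $15$ confine $x$ to a set $A\subseteq\Z/4\Z$. Its size is $4,3,2,1$ for respectively $1,4,6,4$ classes $b\bmod15$. The corresponding numbers of ordered pairs in $A$ of equal parity are $8,5,4,1$. The condition modulo $7$ confines $x$ to a set $B\subseteq\Z/3\Z$, which has size $3$ for four classes and size $2$ for three. Modulo $105$ the allowed set is $A\times B$, and the analogous sums are as follows.
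\[
\begin{array}{c|r|rrrrrr}
\text{size}&\text{classes}&c=1&2&3&4&6&12\\\hline
2&12&48&48&24&48&24&24\\
3&16&144&144&48&144&48&48\\
4&18&288&288&144&144&144&72\\
6&36&1296&1104&504&576&408&216\\\hline
\text{all}&105&3840&2688&1440&1536&1008&576
\end{array}
\]
The sizes not displayed are $8$, $9$, and $12$.

Now lift a class of size $s$ to the modulus $\ell$. Since $2$ is a primitive root modulo $13$, there are $13-s$ lifts that leave the set unchanged, and each element is deleted by exactly one of the other $s$. Among those $s$ lifts, a pair $(x,y)$ survives in $s-1$ if $x=y$, and in $s-2$ if $x\ne y$. Applying this rule to the second table gives the first.
\end{proof}

\subsection{Three moment estimates}
The prime number theorem for progressions gives
\begin{equation}\label{eq:first}
\frac1N\sum_{n\equiv b\ (\ell)}r(n)=\frac{\#S_b}{6912\log2}+o(1).
\end{equation}

The product $r(n)(r(n)-1)$ counts pairs $a\ne a'$ for which $n-2^a$ and $n-2^{a'}$ are both prime. An odd $d$ divides $2^a-2^{a'}$ exactly when $e(d)\mid a-a'$. The number of such pairs with $a\ne a'$ is at most $L^2/e(d)$, and it is asymptotic to $L^2/e(d)$ for fixed $d$. By \eqref{eq:R0} and dominated convergence,
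\begin{equation}\label{eq:Hmean}
\sum_{a\ne a'}H(2^a-2^{a'})=(R_0+o(1))L^2.
\end{equation}
Lemma \ref{lem:pairs}(i) therefore yields
\begin{equation}\label{eq:global}
\frac1N\sum_n r(n)(r(n)-1)\le\frac{6.7814\,C_0R_0}{(\log2)^2}+o(1).
\end{equation}

To treat a single class, put
\[
U_c=c\sum_{\substack{(d,2\ell)=1\\ \gcd(e(d),12)=c}}\frac{f(d)}{e(d)}\qquad(c\mid12).
\]
Fix $d$ with $\gcd(e(d),12)=c$, and fix $x,y\bmod12$. Consider the pairs $a\ne a'$ with $a\equiv x$, $a'\equiv y\pmod{12}$ and $e(d)\mid a-a'$. Their number is asymptotic to $cL^2/(144e(d))$ if $c\mid x-y$, and is zero otherwise. Dominated convergence now gives
\begin{equation}\label{eq:classmean}
\sum_{\substack{a\ne a'\\ a,a'\bmod 12\,\in S_b}}\frac{H(\ell(2^a-2^{a'}))}{H(\ell)}
=\frac{L^2}{144}\Bigg(\sum_{c\mid12}U_cP_c(b)+o(1)\Bigg).
\end{equation}
Exponents outside $S_b$ contribute $O(L^2)$ to the second moment in this class. Also $\phi(\ell)/H(\ell)=165$ and $144\cdot165=23760$. Hence Lemma \ref{lem:pairs}(ii) shows that
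\begin{equation}\label{eq:local}
\frac1N\sum_{n\equiv b\ (\ell)}r(n)(r(n)-1)\le\frac{8C_0}{23760(\log2)^2}\sum_{c\mid12}U_cP_c(b)+o(1).
\end{equation}

A given pair $a\ne a'$ occurs in \eqref{eq:classmean} for exactly $165H(\gcd(\ell,2^a-2^{a'}))$ classes $b$. Summing over $b$ and comparing with \eqref{eq:Hmean}, we obtain
\begin{equation}\label{eq:identity}
\sum_{c\mid12}U_cT_c=23760R_0.
\end{equation}
Because of this identity, lower bounds for the $U_c$ will suffice. Keeping a few terms of each series gives
\begin{equation}\label{eq:U}
\begin{array}{c|l|l|l}
c&d&e(d)&\text{lower bound for }U_c\\\hline
1&1,23,31,47,89,127&1,11,5,23,11,7&1.0143\\
2&11,43&10,14&0.0257\\
3&73&9&0.0046\\
4&17,29,41&8,28,20&0.0437\\
6&19&18&0.0196
\end{array}
\end{equation}

\subsection{Combining the two sieve bounds}
For integers $r\ge0$ and $m\ge1$, we have
\begin{equation}\label{eq:DS}
1_{r>0}\ge\frac{2r}{m+1}-\frac{r(r-1)}{m(m+1)}=1-\frac{(r-m)(r-m-1)}{m(m+1)}.
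\end{equation}
This is the inequality of Dawson and Sankoff \cite{DS}; Pintz \cite{pintz} uses an equivalent form. We apply it to $r(n)$ for $n\equiv b\pmod\ell$, taking $m=m_s$, where $s=\#S_b$ and
\[
(m_1,\dots,m_5)=(3,6,8,10,13),\qquad m_s=15\quad(s\ge6).
\]
Write
\[
\frac1{m_s(m_s+1)}=\frac1{240}+v_s,
\]
so that $v_s\ge0$, with $v_s=0$ for $s\ge6$. We estimate the contribution of $1/240$ by \eqref{eq:global}, and that of $v_s$ by \eqref{eq:local}. Together with \eqref{eq:first}, this gives
\begin{equation}\label{eq:master}
\underline d\ge\frac1{6912\log2}\sum_s\frac{2T_{12}(s)}{m_s+1}
-\frac{6.7814\,C_0R_0}{240(\log2)^2}
-\frac{8C_0}{23760(\log2)^2}\sum_{c\mid12}U_cV_c,
\end{equation}
where $V_c=\sum_{s\le5}v_sT_c(s)$.

By Lemma \ref{lem:table}, the first sum in \eqref{eq:master} is
\[
\frac{48}4+\frac{720}7+\frac{1392}9+\frac{1296}{11}+\frac{2160}{14}+\frac{8208}{16}>1054.62.
\]
The same lemma shows that $V_1,V_2,V_3,V_4,V_6,V_{12}$ are at most
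\[56.28,\quad55.26,\quad26.49,\quad43.28,\quad25.98,\quad20.37,\]
respectively. In particular, $V_c\le0.00295\,T_c$ for every $c$. From \eqref{eq:R0}, \eqref{eq:identity}, and \eqref{eq:U},
\[
\sum_cU_cV_c=0.00295\cdot23760R_0-\sum_cU_c(0.00295\,T_c-V_c)<135.74-72.52=63.22.
\]
Inserting these values in \eqref{eq:master}, we conclude that
\[\underline d>0.22012-0.07519-0.02925=0.11568.\]
This proves Theorem \ref{thm:lower}.

\section{Proof of Theorem \ref{thm:upper}}

\subsection{Averaging the local factors}
For $w\ge2$, $C\ge1$, and $h\ne0$, put
\[
t(h)=\frac1w+\sum_{\substack{p\mid h\\ p>w}}\frac1p,\qquad\eta_C(h)=\exp(Ct(h))-1.
\]

\begin{lemma}\label{lem:average}
Uniformly in $L$ and $w$,
\begin{align*}
\sum_{a\ne a'}\eta_C(2^a-2^{a'})&\ll_CL^2w^{-1/6},\\
\sum_{a,a',a''\text{ distinct}}\eta_C\big((2^a-2^{a'})(2^a-2^{a''})(2^{a'}-2^{a''})\big)&\ll_CL^3w^{-1/6}.
\end{align*}
\end{lemma}

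\begin{proof}
At most $y^2$ primes have $e(p)\le y$, since they all divide $\prod_{j\le y}(2^j-1)$. Splitting according to whether $e(p)\le P^{1/3}$, we find that $\sum_{P<p\le2P}1/(p\,e(p))\ll P^{-1/3}$. Consequently,
\[
\frac1{L^2}\sum_{a\ne a'}t(2^a-2^{a'})\le\frac1w+\sum_{p>w}\frac1{p\,e(p)}\ll w^{-1/3}.
\]
For a suitable $A=A(C)$, we also have
\[\exp((2C+2)t(h))\ll_C\sum_{\substack{d\mid h\\ d\text{ odd}}}\frac{A^{\omega(d)}}d.\]
By \eqref{eq:erdos}, the right side has bounded mean over $h=2^a-2^{a'}$ with $a\ne a'$. Since $\exp(Ct)-1\le C\sqrt t\exp((C+1)t)$ for $t\ge0$, the first estimate follows from Cauchy--Schwarz. The second follows from the first, because convexity gives $\eta_C(h_1h_2h_3)\le\frac13\sum_i\eta_{3C}(h_i)$.
\end{proof}

\subsection{Sieving the uncovered exponents}
Let $W$ be even and squarefree, and let $b$ be odd. Call an exponent $a$ \emph{uncovered} if $\gcd(b-2^a,W)=1$. Let $\delta$ be the density of the uncovered exponents, and put
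\[\lambda_W(b)=\frac{W}{\phi(W)}\cdot\frac\delta{\log2}.\]
This is the limiting mean of $r(n)$ on the class $b\bmod W$. Define
\[
\Phi(\lambda)=\max\left\{0,\ 1-\lambda,\ \frac{5-4\lambda^2}{4\lambda^2+8\lambda+5}\right\}\qquad(\lambda\ge0).
\]
With $y=2\lambda+2$, the last entry is $(4y+2)/(y^2+1)-1$, which is decreasing and convex for $y\ge2$. So $\Phi$ is nonincreasing and convex. The last entry is the largest when $\sqrt3/2<\lambda<\sqrt5/2$.

\begin{lemma}\label{lem:sieve}
For fixed $W$ and $b$, the proportion of $n\equiv b\pmod W$ with $r(n)=0$ is at least $\Phi(\lambda_W(b))-o(1)$.
\end{lemma}

\begin{proof}
It is enough to treat $W=\prod_{p\le w}p$, allowing a further error $O(w^{-1/7})$ with an absolute implied constant. Indeed, any given class splits into classes to such a modulus once $w$ is large. The mean of their $\lambda$-values is the original $\lambda$-value, so we may apply Jensen's inequality and let $w\to\infty$.

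Write $\lambda=\lambda_W(b)$, and let $\E$ denote the average over $n\equiv b\pmod W$. Since $\E r\to\lambda$, only the last entry in the definition of $\Phi$ needs attention.

\medskip\noindent\emph{The weight.}
Fix $0<\theta<1/4$, and put
\[
R=N^\theta,\qquad u=\frac{W}{\phi(W)\log N},\qquad
G=\sum_{\substack{q\le R\\(q,W)=1}}\frac{\mu^2(q)}{\phi(q)}.
\]
Then $uG\to\theta$ and $uL\ll\log w$. There are $(\lambda+o(1))/u$ uncovered exponents. Define
\[
\psi_p(m)=\frac{1-p\cdot1_{p\mid m}}{p-1},\qquad
g(m)=u\sum_{\substack{1<q\le R\\(q,W)=1}}\mu^2(q)\prod_{p\mid q}\psi_p(m),\qquad
X(n)=\sum_{a\text{ uncovered}}g(n-2^a).
\]
We claim that, up to errors $O(w^{-1/7})+o(1)$,
\begin{equation}\label{eq:moments}
\E X=0,\qquad\E X^2=\theta\lambda,\qquad\E rX=\theta\lambda,\qquad\E rX^2\le\theta^2\lambda+\theta\lambda^2.
\end{equation}
Expanding the products, we can write $g(m)=\sum_{d\mid m}\rho_d$, where $\rho_d$ is supported on squarefree $d\le R$ coprime to $W$, and $|\rho_d|\le uGd/\phi(d)\ll\log N$. Below, $\eta=\eta_C$ for a large absolute constant $C$.

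\medskip\noindent\emph{Averages over integers.}
An average of one or two shifts of $g$ may be computed by treating the residues modulo the primes $p>w$ as independent and uniform. The error is $O_w(R^2(\log N)^2/N)$. For uniform $x\bmod p$, the mean of $\psi_p(x)$ is zero. The mean of $\psi_p(x)\psi_p(x+h)$ is $1/(p-1)$ if $p\mid h$, and $-1/(p-1)^2$ otherwise.

Thus $g$ has mean zero and mean square $u^2(G-1)$. Its correlation at a shift $h\ne0$ is at most $u^2\eta(h)$ in absolute value. By Lemma \ref{lem:average}, the terms of $\E X^2$ with distinct exponents contribute $O((\log w)^2w^{-1/6})+o(1)$. This proves the first two assertions in \eqref{eq:moments}.

\medskip\noindent\emph{Averages over primes.}
Let $\E^*$ be the average over $x$ whose residues modulo the primes $p>w$ are independent and uniform among the nonzero classes. Since $R^2=N^{2\theta}$ with $2\theta<1/2$, the Bombieri--Vinogradov theorem, in its usual form with divisor weights, gives
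\[
\E\,1_{n-2^a\text{ prime}}\;g(n-2^a+h)\,g(n-2^a+h')
=(1+o(1))\,u\,\E^*g(x+h)g(x+h')+O_{w,\theta}((\log N)^{-10}).
\]
This is uniform in $h$, $h'$, and the uncovered exponent $a$. The same formula holds with one factor $g$ in place of two. (Each nonreduced progression arising in the expansion contains at most one prime, and these contribute negligibly.)

Under $\E^*$, the value $g(x)$ is the constant $u(G-1)$. Direct calculation gives
\[
\E^*\psi_p(x+h)=\begin{cases}1/(p-1)&\text{if }p\mid h,\\-1/(p-1)^2&\text{if }p\nmid h,\end{cases}
\qquad
\E^*\psi_p(x+h)^2\le\frac1{p-1}+\frac1{(p-1)^2}.
\]
Moreover, $\E^*\psi_p(x+h)\psi_p(x+h')$ is always $O(1/p)$, and it is $O(1/p^2)$ when $p\nmid hh'(h-h')$. Take absolute values and extend the sums over $q$ to Euler products. For distinct nonzero $h,h'$, we obtain
\[
|\E^*g(x+h)|\le u\,\eta(h),\qquad|\E^*g(x+h)g(x+h')|\le u^2\eta\big(hh'(h-h')\big).
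\]
In the expansion of $g(x+h)^2$, we retain the condition that the greatest common divisor $d$ of the two moduli is at most $R$. This gives
\begin{align*}
\E^*g(x+h)^2&\le u^2\prod_{p>w}\big(1+2|\E^*\psi_p(x+h)|\big)
\sum_{\substack{d\le R\\(d,W)=1}}\mu^2(d)\prod_{p\mid d}\left(\frac1{p-1}+\frac1{(p-1)^2}\right)\\
&\le u^2G\,(1+\eta(h)).
\end{align*}

Now expand $\E rX$ and $\E rX^2$, with $a$ the exponent coming from $r$, and $a',a''$ those coming from $X$. In $\E rX$, the terms with $a'=a$ give $\theta\lambda+o(1)$. In $\E rX^2$, the terms with $a'=a''=a$ give $\theta^2\lambda+o(1)$, and the main part $u^2G$ of the bound for $a'=a''\ne a$ gives $\theta\lambda^2+o(1)$. Everything else carries a factor $\eta$, and by Lemma \ref{lem:average} its total is $O((\log w)^3w^{-1/6})$. This establishes \eqref{eq:moments}.

\medskip\noindent\emph{Conclusion.}
For every real $Y$ and every integer $r\ge0$,
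\[1_{r>0}\le2(1-Y)^2+2rY^2.\]
Take $Y=\alpha-\beta X$, where
\[
\Delta=(1+\lambda)^2+\theta,\qquad\alpha=\frac{1+\lambda+\theta}\Delta,\qquad\beta=\frac1\Delta.
\]
Both $\alpha$ and $\beta$ lie in $[0,1]$. By \eqref{eq:moments}, up to an error $O(w^{-1/7})+o(1)$,
\[
\E1_{r>0}\le2\big((1-\alpha)^2+\beta^2\theta\lambda+\lambda(\alpha-\beta\theta)^2+\beta^2\theta\lambda^2\big)
=\frac{2\lambda(1+\lambda)}{(1+\lambda)^2+\theta}.
\]
As $\theta\to1/4$, one minus the right side tends to $(5-4\lambda^2)/(4\lambda^2+8\lambda+5)$, as required.
\end{proof}

\subsection{A partial covering}
Start with $W=2\ell=2730$. A class with $\#S_b=s$ has $\lambda=\kappa s$, where
\[\kappa=\frac{1365}{3456\log2}=0.569814\ldots.\]
We use only the classes for which the set $A$ of \S\ref{sec:sort} is a singleton, so that all uncovered exponents are congruent modulo $4$. These are the lifts of the classes of sizes $2$ and $3$ modulo $105$. There are $24$, $180$, and $160$ of them with $s=1$, $2$, and $3$, respectively.

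Since $e(17)=8$, two of the $17$ lifts of such a class modulo $17$ cover half of the remaining exponents, and the other fifteen cover none. The value of $\lambda$ is multiplied by $17/32$ or $17/16$, respectively. We keep the following four disjoint families. The \emph{mass} of a family is $2730$ times its density.
\[
\begin{array}{c|l|c|c}
\text{family}&\text{description}&\text{mass}&\lambda\\\hline
1&s=1&24&\kappa<0.5699\\
2&s=2,\text{ half covered by }17&360/17&17\kappa/16<0.6055\\
3&s=2,\text{ none covered by }17&2700/17&17\kappa/8\\
4&s=3,\text{ half covered by }17&320/17&51\kappa/32
\end{array}
\]
By Lemma \ref{lem:sieve}, the unrepresented proportions in families 1 and 2 are at least $0.4301$ and $0.3945$ for large $N$.

We subdivide family 3 using three groups of primes:
\[
\begin{array}{c|l|l|l}
&p&e(p)&\text{cells}\\\hline
I&11,31,41&10,5,20&\text{the $5$ classes of $a$ modulo }5\\
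J&19,37,73,109&18,36,9,36&\text{the $6$ uncovered classes of $a$ modulo }9\\
K&29,43,113,127&28,14,28,7&\text{the $7$ classes of $a$ modulo }7
\end{array}
\]
As $a\bmod4$ is fixed, each cell is covered by exactly one residue $b\bmod p$ for each $p$ in its group, and different cells correspond to different residues.

Choose the residues $b\bmod p$ independently and uniformly, and let $I,J,K$ be the numbers of covered cells in the three groups. These variables are independent. If $j$ out of $m$ cells are already covered, the next prime $p$ covers a new one with probability $(m-j)/p$. This recursion gives the following probabilities, rounded down.
\begin{equation}\label{eq:prob}
\begin{array}{c|cccc|c}
&0&1&2&\ge3&\prod p/(p-1)\\\hline
I&0.4016&0.4924&0.1015&0.0042&13981/12000\\
J&0.4971&0.4152&0.0827&0.0047&5593771/5038848\\
K&0.5629&0.3691&0.0644&0.0034&17895697/16595712
\end{array}
\end{equation}
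Multiplying $17\kappa/8$ by the entries in the last column, we see that a subclass of family 3 has
\[\lambda\le1.6888\left(1-\frac I5\right)\left(1-\frac J6\right)\left(1-\frac K7\right).\]
We subdivide family 4 using only the groups $I$ and $K$. Its subclasses have
\[\lambda\le1.141\left(1-\frac I5\right)\left(1-\frac K7\right).\]

Since $\Phi$ is nonnegative and nonincreasing, the mean of $\Phi(y(1-K/7))$ is at least
\[
F(y):=0.5629\,\Phi(y)+0.3691\,\Phi(6y/7)+0.0644\,\Phi(5y/7)+0.0034\,\Phi(4y/7).
\]
Here are the values that we need, again rounded down.
\[
\begin{array}{c|cccc|c}
&\multicolumn{4}{c|}{F\big(1.6888(1-i/5)(1-j/6)\big)}&F\big(1.141(1-i/5)\big)\\
i&j=0&j=1&j=2&j=3&\\\hline
0&0.0002&0.0042&0.0424&0.2168&0.0391\\
1&0.0057&0.0424&0.1727&0.3734&0.1643\\
2&0.0973&0.2168&0.3734&0.5300&0.3650\\
3&0.3734&0.4778&0.5822&0.6866&0.5766
\end{array}
\]
Weighting the rows of the left block by the probabilities for $J$ in \eqref{eq:prob} gives at least
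\[0.0063,\quad0.0364,\quad0.1717,\quad0.4353.\]
Now weight these four numbers, and also the last column, by the probabilities for $I$. Lemma \ref{lem:sieve} shows that the unrepresented proportions in families 3 and 4 are at least $0.0397$ and $0.136$ for large $N$.

Adding the four families, we find that the odd integers which are not Romanoff numbers have lower density at least
\[
\frac1{2730}\left(24\cdot0.4301+\frac{360}{17}\cdot0.3945+\frac{2700}{17}\cdot0.0397+\frac{320}{17}\cdot0.136\right)>\frac{27.54}{2730}>0.01008.
\]
Hence $\overline d<0.5-0.01008=0.48992$, which proves Theorem \ref{thm:upper}.

\end{document}
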